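\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Multiplicative sequences generated by substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the multiplicative functions that are morphic, that is, codings of fixed points of substitutions which need not be primitive or of constant length. Such a function is either automatic, or is obtained by placing the values of a periodic multiplicative function on the $d$-th powers. This extends the solution of the Bell--Bruin--Coons conjecture from automatic sequences to all morphic sequences. We also describe the growth of every substitution that generates such a function. As an application, a multiplicative function computed by a finite automaton from Zeckendorf expansions is eventually periodic.
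\end{abstract}

\tableofcontents

\section{Introduction}

Multiplicative functions are described by prime factorisations and automatic sequences by digits, and the two descriptions are rarely compatible. Many classical functions were shown individually not to be automatic, see for instance \cite{Co}. Bell, Bruin and Coons \cite{BBC} conjectured that a multiplicative automatic sequence agrees on the primes with an eventually periodic sequence. After work on the completely multiplicative case \cite{SP,AG,KK1,Li1}, this was proved by Konieczny \cite{Ko} and by Klurman and Kurlberg \cite{KK2}. Konieczny, Lema\'nczyk and M\"ullner \cite{KLM} then listed all multiplicative automatic sequences.

Automatic sequences are those generated by substitutions of constant length. Arbitrary substitutions generate the much larger class of \emph{morphic} sequences, which contains the Fibonacci word and every sequence computed by a finite automaton in an abstract numeration system \cite{RM}. To our knowledge, no classification was available for this class. Li \cite{Li2}, answering a question of Tahay, proved that the indicator function of the sums of two squares is not morphic, and remarked that the general problem had received little study.

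We answer the following two questions:
\begin{itemize}
\item Which multiplicative functions are morphic?
\item How fast can a substitution that generates such a function grow?
\end{itemize}

The arguments for a $b$-automatic sequence $f$ use the fact that there are only finitely many subsequences $n\mapsto f(b^kn+r)$ with $0\le r<b^k$. This ties the substitution to multiplication by $b$. A general substitution has no such connection with multiplication, and its growth may be irrational or polynomial. The answer changes as well: the indicator function of the squares is multiplicative and morphic, but not automatic. We show that examples of this kind are the only new ones.

\section{Main results}\label{sec:main}

A function $f:\N=\{1,2,\dots\}\to\C$ is \emph{multiplicative} if $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$. We write $S=\{n: f(n)\ne0\}$ for its support. The letter $p$ always denotes a prime, and $v_p$ is the $p$-adic valuation.

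A \emph{substitution} $\sigma$ on a finite alphabet $\A$ sends each letter to a nonempty word. If $\sigma(a)=aw$ with $w$ nonempty, then $\sigma$ has the fixed point
$$x=x_0x_1x_2\cdots=a\,w\,\sigma(w)\,\sigma^2(w)\cdots.$$
We always discard the letters that do not occur in $x$. We say that $\sigma$ \emph{generates} $f$, and that $f$ is \emph{morphic}, if there is a map $\tau:\A\to\C$ with $f(n)=\tau(x_n)$ for all $n\ge1$. We put
$$\lambda_k=|\sigma^k(a)|,\qquad \theta=\lim_{k\to\infty}\lambda_k^{1/k},$$
and call $\theta$ the \emph{growth rate}.

\begin{theorem}\label{thm:char}
A multiplicative function $f$ is morphic if and only if it is of one of the following types.
\begin{itemize}
\item[\rm(I)] There is a prime $p$ such that both $e\mapsto f(p^e)$ and $n\mapsto f(n)\mathbf 1_{p\nmid n}$ are eventually periodic.
\item[\rm(II)] There are an integer $d\ge2$ and a periodic multiplicative function $\psi$ such that $f(m^d)=\psi(m)$ for all $m$, and $f(n)=0$ whenever $n$ is not a $d$-th power.
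\end{itemize}
\end{theorem}

The functions of type (I) are exactly the multiplicative automatic sequences of \cite{KLM}. The theorem remains true for functions with values in any field. Indeed, finitely many nonzero values generate an abelian group with cyclic torsion, and such a group embeds in $\C^*$.

A function of type (II) vanishes at every prime and has infinite support. This gives the following consequence.

\begin{corollary}
A multiplicative morphic sequence that is nonzero at some prime is automatic. So is every completely multiplicative morphic sequence.
\end{corollary}

The same sequence can be generated by many substitutions. The next theorem applies to all of them.

\begin{theorem}\label{thm:growth}
Let $\sigma$ generate a multiplicative function $f$ that is not eventually periodic.
\begin{itemize}
\item If $\theta>1$, then $\theta$ is a rational power of a prime $p$, and $f$ is of type {\rm(I)} for this prime.
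\item If $\theta=1$, then $\lambda_k\asymp k^d$ for some $d\ge2$, and $f$ is of type {\rm(II)} for this $d$.
\end{itemize}
\end{theorem}

\begin{example}[The parity of Ramanujan's function]
The substitution
$$a\to a\,t_1bb,\qquad t_1\to t_0,\qquad t_0\to t_1,\qquad b\to bc,\qquad c\to c$$
has the fixed point $a\;t_1bb\;t_0bcbc\;t_1bccbcc\;t_0\cdots$. The letter $t_1$ occurs precisely at the odd squares, which are the integers where Ramanujan's tau function is odd. This is a sequence of type (II).
\end{example}

Table~\ref{tab} lists further cases. In each of its negative entries, $f(n)\mathbf 1_{p\nmid n}$ is not eventually periodic for any $p$, and the support does not consist of $d$-th powers for any $d\ge2$.

\begin{table}[htp]\centering
\begin{tabular}{|l|c|}\hline
Sequence & Morphic?\\ \hline\hline
$(-1)^{v_2(n)}$; the Kronecker symbol $\left(\frac{-1}{n}\right)$ & type (I)\\
parity of the number of divisors & type (II)\\
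parity of the sum of divisors & no\\
the Liouville and M\"obius functions; $(-1)^{v_2(n)+v_3(n)}$ & no\\
indicators of the squarefree and of the powerful numbers & no\\
indicators of the sums of two squares and of $\{2^i3^j\}$ & no\\ \hline
\end{tabular}
\caption{Some applications of Theorem~\ref{thm:char}.}\label{tab}
\end{table}

As in the automatic case, the proof divides according to whether $S$ has density zero. In Section~\ref{sec:sparse} we treat density zero by elementary arguments with linear recurrences, limit sets and polynomial values. In Section~\ref{sec:dense} we treat positive density. There we use a theorem of Frantzikinakis and Host and a theorem of Durand, both stated where they are needed. The proofs are completed in Section~\ref{sec:proofs}.

\section{Preliminaries}

In this section we collect the facts about substitutions and sieving that are used later.

\subsection{Substitutions and paths}\label{sec:paths}

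We use two standard closure properties \cite[Chapter 7]{AS}. An infinite image of a morphic sequence under an arbitrary morphism is morphic. So is an infinite image under a finite-state transducer. In particular, changing, adding or removing finitely many terms preserves the class, and if $f$ is morphic then so is $n\mapsto(f(n),n\bmod Q)$.

Replacing $\sigma$ by a power changes neither $x$ nor the content of Theorem~\ref{thm:growth}. Since some power of a Boolean matrix is idempotent, we assume from now on that
\begin{equation}\label{eq:norm}
\text{the set of letters occurring in $\sigma^k(b)$ is the same for all $k\ge1$.}
\end{equation}
The incidence matrix $M$ of $\sigma$ is then block triangular, and each diagonal block is positive or zero. By Perron--Frobenius theory, each letter satisfies $|\sigma^k(b)|\sim c_bk^{d_b}\theta_b^k$ with $c_b>0$, $d_b\in\Z_{\ge0}$ and $\theta_b\ge1$, see \cite{CLR}. Every letter occurs in $\sigma(a)$. Hence $\theta$ is the spectral radius of $M$, and
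\begin{equation}\label{eq:asym}
\lambda_{k+1}/\lambda_k\to\theta,\qquad |\sigma^k(u)|/\lambda_k\ \text{ has a finite limit for every word }u.
\end{equation}

Positions in $x$ are described by the numeration of Dumont and Thomas \cite{DT}. Consider the graph on $\A$ with one edge $b\to c$, labelled $u$, for each factorisation $\sigma(b)=ucv$. A path of length $K$ from $a$, with successive labels $u_{K-1},\dots,u_0$, determines the position
\begin{equation}\label{eq:DT}
n=\sum_{j<K}|\sigma^j(u_j)|,
\end{equation}
and it ends at the letter $x_n$. This is a bijection from these paths onto $\{0,\dots,\lambda_K-1\}$. The positions $\lambda_{K-1}\le n<\lambda_K$ correspond to the paths that do not begin with the loop at $a$ whose label is empty.

Let $\Delta$ be the lowest nonzero coefficient of the characteristic polynomial of $M$.

\begin{lemma}\label{lem:per}
For every $q\ge1$ there is $k_q$ such that $M^k\bmod q$ is periodic for $k\ge k_q$. If $\gcd(q,\Delta)=1$, we may take $k_q=|\A|$.
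\end{lemma}
\begin{proof}
The first statement holds because there are finitely many matrices modulo $q$. For the second, write the characteristic polynomial as $X^rP(X)$ with $P(0)=\Delta$. Then $X$ is a unit of the finite ring $(\Z/q\Z)[X]/(P)$, so $X^T=1$ in this ring for some $T\ge1$. By the Cayley--Hamilton theorem, $M^{r+T}\equiv M^r\pmod q$.
\end{proof}

\subsection{Invariant measures}

A letter $b$ is \emph{bounded} if $|\sigma^k(b)|$ is bounded, and \emph{growing} otherwise. The next lemma is a form of Pansiot's analysis of bounded letters \cite{Pa}.

\begin{lemma}\label{lem:runs}
There is a constant $C$ such that every factor of $x$ made of bounded letters is a product of at most $C$ words of the form $v^j$ with $|v|\le C$.
\end{lemma}
\begin{proof}
After passing to a further power, we may assume that $\sigma^2(b)=\sigma(b)$ for bounded $b$. We may also assume that the maps sending a growing letter to the first, and to the last, growing letter of its image are idempotent.

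For growing $b$, let $\pi_k(b)$ be the prefix of $\sigma^k(b)$ before its first growing letter, and let $\pi'_k(b)$ be the suffix after its last. If $b'$ is the first growing letter of $\sigma(b)$, then
$$\pi_k(b)=\sigma(\pi_1(b))\,\sigma(\pi_1(b'))^{k-2}\,\pi_1(b')\qquad(k\ge2),$$
and there is a symmetric formula for $\pi'_k(b)$.

A maximal run of bounded letters in $\sigma^K(a)$ either equals $\pi'_K(a)$ or lies between two growing letters. In the second case, follow the ancestors of these two letters until they have a common parent. This writes the run as $\pi'_k(b)\sigma^k(u)\pi_k(c)$, where $buc$ is a factor of the image of a letter and $u$ consists of bounded letters. These words, and their factors, have the required form.
\end{proof}

\begin{lemma}\label{lem:measures}
Let $f$ be morphic, and let $Y$ be the closure of the shift orbit of $\cdots000f(1)f(2)\cdots$. Then $Y$ has zero topological entropy and finitely many ergodic invariant measures.
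\end{lemma}
\begin{proof}
Given $L$, choose $k$ with $|\sigma^k(b)|\ge L^2$ for all growing $b$. We call the following words \emph{models}: $\tau(\sigma^k(b))$ for growing $b$, the words $\tau(v)^L$ with $1\le|v|\le C$, and $0^L$. They have length at least $L$, and they are indexed by a finite set that does not depend on $L$.

The word $x=\sigma^k(x)$ consists of blocks $\sigma^k(b)$, with $b$ growing, separated by runs of bounded letters. A factor of length $N$ meets at most $N/L^2+O(1)$ of these runs. By Lemma~\ref{lem:runs}, its part in each run is covered by disjoint models up to $C^2L$ letters. So every factor of $Y$ of length $N$ is a concatenation of models and of at most $C^2N/L+O_L(1)$ single letters.

This concatenation has $O(N/L)+O_L(1)$ pieces, each taken from a set of bounded size. The entropy is therefore $O(1/L)$ for every $L$, and so it vanishes.

Now let $L\to\infty$ along a sequence on which the frequency of every finite word in each model converges. The limits define finitely many shift-invariant measures. Apply the decomposition above to long factors of a generic point of an ergodic measure $\mu$. It shows that $\mu$ is a convex combination of these limits. Being ergodic, $\mu$ is one of them.
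\end{proof}

\subsection{A sieve}

\begin{lemma}\label{lem:sieve}
Let $q_1,q_2,\dots$ be powers of distinct primes with $\sum1/q_j<\infty$. Let $\Omega_j$ be a proper subset of $\Z/q_j\Z$, and suppose that $\Omega_j\subset\{0,-1,\dots,-L\}$ for all large $j$. Then the set of $n\in\N$ with $n\bmod q_j\notin\Omega_j$ for all $j$ has positive lower density.
\end{lemma}
\begin{proof}
Choose $J$ so large that the inclusion holds for $j>J$ and $\sum_{j>J}(L+1)/q_j<1/2$. Fix a residue class modulo $q=q_1\cdots q_J$ that avoids $\Omega_1,\dots,\Omega_J$. From the integers $n\le X$ in this class, an index $j>J$ removes at most $(L+1)(X/(qq_j)+1)$, and it removes none if $q_j>X+L$. There are $o(X)$ prime powers up to $X+L$. So at least $X/(2q)-o(X)$ integers remain.
\end{proof}

We call a multiplicative function $f$ \emph{dense} if $\sum_{f(p)=0}1/p<\infty$, and \emph{sparse} otherwise. If $f(p)=0$, then no $n\in S$ has $v_p(n)=1$. The upper density of $S$ is thus at most $\prod_{f(p)=0}(1-p^{-1}+p^{-2})$, which is zero for sparse $f$.

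\section{Sparse sequences}\label{sec:sparse}

Throughout this section, $\sigma$ generates a sparse multiplicative function $f$ with infinite support. A letter $c$ is \emph{marked} if $\tau(c)\ne0$.

\subsection{Parametrising the support}

The first step uses additive cubes in $S$, in the spirit of Konieczny's treatment of the automatic case \cite{Ko}.

\begin{lemma}\label{lem:thin}
If $\sigma^t(b)$ contains a marked letter for some $t\ge0$, then $b$ occurs at most once in each word $\sigma^m(b)$.
\end{lemma}
\begin{proof}
Suppose that $\sigma^m(b)$ has a factor $bvb$, and put $h_j=|\sigma^{t+jm}(bv)|$. The word $\sigma^{t+(j+1)m}(b)$ contains two copies of $\sigma^{t+jm}(b)$ at distance $h_j$. By induction, for every $J$ there is $n_J$ such that $x$ has marked letters at all the positions
$$n_J+\sum_{j\in I}h_j,\qquad I\subset\{0,\dots,J-1\}.$$
Put $h=h_{|\A|}$, and let $p\nmid\Delta h$. By Lemma~\ref{lem:per}, $h_j\equiv h\pmod{p^2}$ for infinitely many $j$. For large $J$, the positions above therefore meet every residue class modulo $p^2$. In particular $S$ contains some $n\equiv p\pmod{p^2}$, so $f(p)\ne0$. This holds for all but finitely many $p$, which contradicts sparseness.
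\end{proof}

It follows that each vertex on a path to a marked letter carries at most one loop. Moreover, such a path never returns to a vertex that it has left. Otherwise \eqref{eq:norm} would give two closed paths $b\to b\to b$ and $b\to c\to b$.

Call a nonempty path from $a$ to a marked letter a \emph{skeleton} if it uses no loops. There are finitely many skeletons. Let $b_1,\dots,b_r$ be the vertices of a skeleton, other than $a$, that carry a loop, listed in order. Inserting $k_i\ge0$ copies of the loop at $b_i$ gives a path, whose position we denote by $U(k_1,\dots,k_r)$. By Section~\ref{sec:paths}:
\begin{itemize}
\item the maps $U$ are injective, and their images partition $S$;
\item $f$ is constant on each image;
\item $\lambda_{K-1}\le U(k_1,\dots,k_r)<\lambda_K$, where $K$ is $k_1+\dots+k_r$ plus the length of the skeleton.
\end{itemize}
A \emph{ray} is a sequence obtained from one of the maps $U$ by fixing all its variables except one. Put $V_u(k)=\sum_{j<k}|\sigma^j(u)|$. By \eqref{eq:DT}, every ray has the form
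\begin{equation}\label{eq:ray}
U(k)=n_0+V_u(k)+|\sigma^k(y)|
\end{equation}
for an integer $n_0$ and words $u,y$. The three terms come from the edges after, on and before the repeated loop.

\begin{lemma}\label{lem:pump}
For every $q$ there is $T\ge1$ such that adding $T$ to a variable $k_i\ge k_q$ does not change $U(k_1,\dots,k_r)$ modulo $q$.
\end{lemma}
\begin{proof}
Let $T_0$ be a period in Lemma~\ref{lem:per}, and put $T=qT_0$. Insert the new loops before the existing $k_i$ loops. In \eqref{eq:DT}, the terms of the later edges are unchanged. The terms of the earlier edges have their exponents $j\ge k_q$ raised by $T$, so they are unchanged modulo $q$. The new terms run through $q$ full periods, so their sum is divisible by $q$.
\end{proof}

\subsection{Exponential growth}

Here we suppose that $\theta>1$. By \eqref{eq:asym}, the ratio $V_u(k)/\lambda_k$ has a finite limit $\gamma_u$. For every ray, $U(k)/\lambda_k$ therefore has a finite limit, and this limit is positive.

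Let $\Lambda\subset(0,\infty)$ be the set of all positive limits of sequences $n_i/\lambda_{k_i}$ with $n_i\in S$ and $k_i\to\infty$. It satisfies $\theta\Lambda=\Lambda$. We write $X'$ for the set of accumulation points of $X$, and $X^{(r)}$ for the $r$-th iterate of this operation.

\begin{lemma}\label{lem:rank}
With $R=4|\A|$, we have $\Lambda^{(R+1)}=\emptyset$ in $(0,\infty)$.
\end{lemma}
\begin{proof}
The path of an element $n\in S$ consists of at most $2|\A|$ runs of equal edges. So $n$ is a sum of at most $R$ terms $\pm V_u(k)$, where $u$ is an edge label and $k$ is at most the length $K$ of the path.

Fix $B$, and suppose that $n_i/\lambda_{k_i}$ converges to a point of $(0,B)$. Since $\lambda_{K_i-1}\le n_i$, we have $K_i\le k_i+J$ for large $i$, where $J$ depends only on $B$. Pass to a subsequence on which, in each term, the sign and the label are fixed and $k-k_i$ is constant or tends to $-\infty$. The limit is then a sum of $R$ elements of
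$$\Gamma=\{0\}\cup\{\pm\gamma_u\theta^j:\ u\text{ an edge label},\ j\le J\}.$$
This set is compact, and $\Gamma'\subset\{0\}$. Let $\Sigma_r$ be its $r$-fold sumset, with $\Sigma_0=\{0\}$. For compact sets we have $(X_1+X_2)'\subset(X_1'+X_2)\cup(X_1+X_2')$. Hence $\Sigma_r'\subset\Sigma_{r-1}$, and $\Sigma_R^{(R+1)}=\emptyset$. Since $\Lambda\cap(0,B)\subset\Sigma_R$ and $B$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:finite}
Only finitely many primes divide elements of $S$.
\end{lemma}
\begin{proof}
As $S$ is infinite, there is a ray $U$. Put $\gamma=\lim U(k)/\lambda_k$ and $D=\Delta\,U(|\A|)$. Let $m\in S$ be coprime to $D$. By Lemmas~\ref{lem:per} and~\ref{lem:pump}, $U(k)\equiv U(|\A|)\pmod m$ for infinitely many $k$. For these $k$, the integers $m$ and $U(k)$ are coprime, so $mU(k)\in S$. Thus $m\gamma\in\Lambda$.

Let $H$ be the image of $\log(\Lambda/\gamma)$ in the circle $\R/(\log\theta)\Z$. Since $\theta\Lambda=\Lambda$, Lemma~\ref{lem:rank} gives $H^{(R+1)}=\emptyset$.

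If the lemma fails, $S$ contains infinitely many pairwise coprime prime powers $m_i>1$ that are coprime to $D$. Let $\xi_i$ be the class of $\log m_i$. No three of these classes coincide, because $m_i/m_j$ and $m_i/m_l$ are multiplicatively independent for distinct $i,j,l$. Passing to a subsequence, we may assume that the $\xi_i$ are distinct and converge to some $\xi$.

We claim that $r\xi+\sum_{i\in I}\xi_i\in H^{(r)}$ for every $r\ge0$ and every finite set $I$. For $r=0$ this follows from the first paragraph with $m=\prod_{i\in I}m_i$. To pass from $r$ to $r+1$, apply the claim to $I\cup\{j\}$ and let $j\to\infty$. The case $r=R+1$ is a contradiction.
\end{proof}

\begin{lemma}\label{lem:exp}
The growth rate $\theta$ is a rational power of a prime $p$, and $f$ is of type {\rm(I)} for this prime.
\end{lemma}
\begin{proof}
Let $S_p$ be the set of powers of $p$ in $S$. By Lemma~\ref{lem:finite}, some $S_p$ is infinite. Fix any such $p$, and let $q$ be the product of the other primes that divide elements of $S$. Then $S_p$ consists of the elements of $S$ coprime to $q$. Take $T$ from Lemma~\ref{lem:pump}.

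Suppose that some $U(k_1,\dots,k_r)\in S_p$ has two variables that are at least $k_q$. Add $iT$ to one and $(N-i)T$ to the other, for $0\le i\le N$. This produces $N+1$ distinct powers of $p$ in a single interval $[\lambda_{K-1},\lambda_K)$. For large $N$ this is impossible, since $\lambda_K/\lambda_{K-1}$ is bounded.

So, apart from finitely many elements, $S_p$ is covered by finitely many rays. Each ray eventually has period $T$ modulo $q$. Up to a finite set, $S_p$ is therefore a finite union of sequences $k\mapsto U(Tk+j)$, on each of which $f$ is constant. The ratios of consecutive terms of such a sequence are powers of $p$, and they converge to $\theta^T$. Hence $\theta^T$ is a power of $p$, and each of the sequences is eventually geometric. It follows that $e\mapsto f(p^e)$ is eventually periodic.

Since $\theta>1$ determines $p$, the sets $S_\ell$ for the other primes $\ell$ are finite. So $f(n)\mathbf 1_{p\nmid n}$ has finite support.
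\end{proof}

\subsection{Polynomial growth}

Now we suppose that $\theta=1$. The diagonal blocks of $M$ are then $(0)$ or $(1)$, so $|\sigma^k(u)|$ is a polynomial in $k$ for large $k$, with rational coefficients. Write $\lambda_k\sim ck^d$. By \eqref{eq:ray}, each ray agrees for large $k$ with a polynomial. The bounds $\lambda_{K-1}\le U<\lambda_K$ show that all these polynomials have the same leading term $ck^d$.

\begin{lemma}\label{lem:root}
Let $P\in\Q[X]$ satisfy $P(k)\in S$ for all large $k$. If $P$ has a complex root of multiplicity $e$, then $\sum_{n\in S}n^{-1/e}=\infty$. If this root is rational, then $p^e\in S$ for all large $p$.
\end{lemma}
\begin{proof}
Write $P=\kappa G^eH$, where $\kappa\in\Q$, the polynomials $G,H\in\Z[X]$ are coprime, and $G$ is irreducible and vanishes at the given root. Let $p$ be a large prime modulo which $G$ has a root. This root is simple, and it is not a root of $H$. So there are arbitrarily large $k$ with $v_p(G(k))=1$ and $p\nmid H(k)$. Then $v_p(P(k))=e$, and hence $p^e\in S$.

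By the prime ideal theorem, the primes modulo which $G$ has a root have a divergent sum of reciprocals. If $G$ is linear, they include all large primes.
\end{proof}

\begin{lemma}\label{lem:poly}
We have $d\ge2$, and $f$ is of type {\rm(II)} for this $d$.
\end{lemma}
\begin{proof}
Let $\rho\ge1$ be the largest number of variables of a map $U$. The number of elements of $S$ below $\lambda_K$ is $\asymp K^\rho$, so the number below $N$ is $\asymp N^{\rho/d}$. As $S$ has density zero, $\rho<d$. Moreover,
\begin{equation}\label{eq:conv}
\sum_{n\in S}n^{-s}<\infty\qquad\text{for }s>\rho/d.
\end{equation}

Suppose that some $U$ has at least two variables. The paths of $U(k-j,j,0,\dots,0)$ and $U(k,0,\dots,0)$ have the same length. They differ only in final segments that do not depend on $k$. Hence
$$U(k-j,j,0,\dots,0)=U(k,0,\dots,0)+C_j\qquad(k\ge j),$$
and the constants $C_j$ are distinct because $U$ is injective. A nonconstant polynomial has finitely many critical values. So, for some $j$, the polynomial on the right has only simple roots. Lemma~\ref{lem:root} then contradicts \eqref{eq:conv} at $s=1$.

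Thus $\rho=1$, and $S$ is the union of a finite set and finitely many rays. By Lemma~\ref{lem:root} and \eqref{eq:conv}, every root of the polynomial of a ray has multiplicity at least $d$. This polynomial is therefore $c(k+\beta)^d$ with $\beta\in\Q$. Consequently, all large elements of $S$ lie in $c\,(\Q^*)^d$, and $p^d\in S$ for all large $p$. Hence $c=c_0^d$ with $c_0>0$ rational. For any $n\in S$ we have $np^d\in S$ for large $p$, so $n$ is a $d$-th power.

The function $\psi(m)=f(m^d)$ is multiplicative. Up to a finite set, its support is a nonempty finite union of arithmetic progressions $c_0(k+\beta)$, on each of which it is constant. So $\psi$ is eventually periodic, with period $T$ say.

Fix $m_0$ in the periodic range with $\psi(m_0)\ne0$. Given $m$, take a large $u\equiv1\pmod{Tmm_0}$. Then $\psi(u)\psi(m_0)=\psi(um_0)=\psi(m_0)$, so $\psi(u)=1$ and $\psi(m)=\psi(mu)$. As $mu$ is large and $mu\equiv m\pmod T$, the value $\psi(m)$ depends only on $m\bmod T$.
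\end{proof}

\section{Dense sequences}\label{sec:dense}

Throughout this section, $\sigma$ generates a dense multiplicative function $f$. We first show that $f$ is a Dirichlet character away from finitely many primes, and then study these primes. The first part follows the plan of Klurman and Kurlberg \cite{KK1,KK2}: one proves that $f$ is close to a character, and then removes the exceptions. Lemma~\ref{lem:measures} takes the place of automaticity.

\subsection{The character}

A multiplicative function $g$ with $|g|\le1$ is \emph{strongly aperiodic} if, for every Dirichlet character $\chi$,
$$\min_{|t|\le N}\ \sum_{p\le N}\frac{1-\operatorname{Re}\big(g(p)\overline{\chi(p)}p^{-it}\big)}p\longrightarrow\infty\qquad(N\to\infty).$$

\begin{theorem}[Frantzikinakis and Host \cite{FH}]\label{thm:FH}
Let $g$ be strongly aperiodic. Let $\Phi$ be a homeomorphism of a compact metric space $Y$ with zero topological entropy and at most countably many ergodic invariant measures. Then, for all $y\in Y$ and all continuous $\varphi:Y\to\C$,
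$$\frac1{\log N}\sum_{n\le N}\frac{g(n)\varphi(\Phi^ny)}n\longrightarrow0.$$
\end{theorem}

\begin{lemma}\label{lem:pret}
There is a Dirichlet character $\chi$ with $\sum_{f(p)\ne\chi(p)}1/p<\infty$.
\end{lemma}
\begin{proof}
If $f$ takes a value $z$ at powers of infinitely many different primes, then it takes all the values $z^j$. As $f$ has finite range, $z$ is zero or a root of unity. So there is $Q_0$ such that the multiplicative function $g(n)=f(n)\mathbf 1_{\gcd(n,Q_0)=1}$ takes its nonzero values in a finite group of roots of unity.

The support of $g$ contains every squarefree integer that has no prime factor $p$ with $g(p)=0$. By Lemma~\ref{lem:sieve}, it has positive lower density. Its indicator function is $g\overline f$. By Lemma~\ref{lem:measures} and Theorem~\ref{thm:FH}, $g$ is not strongly aperiodic. So there are a character $\chi$, an unbounded set of integers $N$, and numbers $t=t_N$ with $|t|\le N$, such that
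\begin{equation}\label{eq:pret}
\sum_{p\le N}\frac{1-\operatorname{Re}\big(g(p)\overline{\chi(p)}p^{-it}\big)}p=O(1).
\end{equation}

Let $m$ be a common multiple of the orders of the nonzero values of $g$ and $\chi$. For $|z|=1$ we have $1-\operatorname{Re}z^m\le m^2(1-\operatorname{Re}z)$. The primes with $g(p)\chi(p)=0$ have a convergent sum of reciprocals. Hence
$$\sum_{p\le N}\frac{1-\cos(mt\log p)}p=O(1).$$
The left side equals $\log\log N-\log|\zeta(1+1/\log N+imt)|+O(1)$. The Vinogradov--Korobov bound \cite[Chapter 6]{Ti} gives
$$\zeta(1+\delta+iu)\ll|u|^{-1}+\big(\log(2+|u|)\big)^{2/3}\qquad(\delta>0).$$
It follows that $t=O(1/\log N)$. Since $\sum_{p\le N}(\log p)/p=O(\log N)$, the estimate \eqref{eq:pret} remains true with $t=0$. Finally, $1-\operatorname{Re}(g(p)\overline{\chi(p)})$ is bounded away from zero on the primes where $g(p)\ne\chi(p)$.
\end{proof}

\begin{lemma}\label{lem:char}
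There are an integer $Q$ and a character $\chi$ modulo $Q$ such that $f(n)=\chi(n)$ whenever $\gcd(n,Q)=1$.
\end{lemma}
\begin{proof}
Take $\chi$ from Lemma~\ref{lem:pret}, and let $q$ be its modulus. Let $E$ be the set of primes $p\nmid q$ with $f(p^e)\ne\chi(p)^e$ for some $e$, and let $e_p$ be the least such exponent. Then $\sum_{p\in E}p^{-e_p}<\infty$. It suffices to prove that $E$ is finite, so suppose that it is not.

Let $I$ be the set of $i\in\{1,\dots,L\}$ that are coprime to $q$ and divisible by no $p^{e_p}$ with $p\in E$. By Lemma~\ref{lem:sieve}, there is $\delta>0$ with $|I|\ge\delta L$ for all large $L$. Choose distinct primes $p_i\in E$, for $i\in I$, all larger than $L$. For every $J\subset I$, Lemma~\ref{lem:sieve} provides an integer $n$ such that:
\begin{itemize}
\item $q\mid n$;
\item $v_{p_i}(n+i)=e_{p_i}$ for $i\in J$;
\item $p^{e_p}\nmid n+i$ for all $i\in I$ and all $p\in E\setminus\{p_j:j\in J\}$.
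\end{itemize}
The lemma applies because the third condition allows the class $n\equiv0\pmod{p^{e_p}}$. For $j\in J$, the prime $p_j>L$ divides no $n+i$ with $i\in I\setminus\{j\}$. So, for $i\in I$, we have $f(n+i)\ne\chi(i)$ exactly when $i\in J$. Thus $f$ has at least $2^{\delta L}$ factors of length $L$, which contradicts Lemma~\ref{lem:measures}.
\end{proof}

\subsection{The remaining primes}

Write $\chi=\prod_{p\mid Q}\chi_p$, where $\chi_p$ is a character modulo $p^{v_p(Q)}$. For $p\mid Q$, define a multiplicative function $g_p$ by
$$g_p(p^em)=f(p^e)\,\chi_p(m)\prod_{\ell\mid Q,\ \ell\ne p}\chi_\ell(p)^{-e}\qquad(p\nmid m),$$
where $\ell$ runs over primes. Comparing values at prime powers gives $f=\prod_{p\mid Q}g_p$. With $r=v_p(Q)$, we have
\begin{equation}\label{eq:local}
g_p(n')=g_p(n)\qquad\text{whenever }n'\equiv n\pmod{p^{v_p(n)+r}}.
\end{equation}
We call $p$ \emph{essential} if $g_p$ is not periodic.

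The sequence $f^*(n)=(f(n),n\bmod Q)$, for $n\ge1$, is morphic. By \eqref{eq:local}, its prefix of length $L$ recurs with period $Q\cdot L!$. So $f^*$ is uniformly recurrent, meaning that each of its factors occurs with bounded gaps.

\begin{theorem}[Durand \cite{Du}]
Every uniformly recurrent morphic sequence is the image, under a letter-to-letter map, of a fixed point of a primitive substitution.
\end{theorem}

Thus $f^*$ is a coding of a fixed point $z=z_1z_2\cdots$ of a primitive substitution $\omega$. Such a fixed point is linearly recurrent \cite{DHS}. So there is an integer $K$ such that every factor of $f^*$ of length $KL$ contains all factors of $f^*$ of length $L$.

\begin{lemma}\label{lem:div}
For each essential prime $p$ there is $c>0$ with the following property. If a word of length $L\ge1$ occurs in $f^*$ at two positions at distance $h>0$, then $p^{v_p(h)}\ge cL$.
\end{lemma}
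\begin{proof}
Write $Q=p^rQ'$ with $p\nmid Q'$, and put $F(n)=f(n)\mathbf 1_{n\equiv1\ (\mathrm{mod}\ Q')}$. This is a coding of $f^*$, and $F(n)=g_p(n)$ for $n\equiv1\pmod{Q'}$.

We first check that $F$ is not periodic. Suppose that it has period $p^tP'$ with $p\nmid P'$, where we may assume that $Q'\mid P'$. Given $n\equiv n'\pmod{p^t}$, choose $n_1,n_1'\equiv1\pmod{P'}$ congruent to $n,n'$ modulo a high power of $p$. By \eqref{eq:local},
$$g_p(n)=F(n_1)=F(n_1')=g_p(n').$$
So $g_p$ is periodic, contrary to hypothesis.

Now let $f^*(n)=f^*(n+h)$ for all $n$ in an interval $I$ of $L$ integers. Then $Q\mid h$. Put $v=v_p(h)$ and $P=Q'p^{v+2r}$. We claim that $F(n)=F(n+P)$ whenever $n,n+P\in I$.

Both sides vanish unless $n\equiv1\pmod{Q'}$, so assume this congruence. If $v_p(n)<v+r$, the claim follows from \eqref{eq:local}. Otherwise, both $n$ and $n+P$ are divisible by $p^{v+r}$. Then \eqref{eq:local} gives $F(n)=F(n+h)=g_p(n+h)=g_p(h)$, and likewise $F(n+P)=g_p(h)$. This proves the claim.

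If $L\ge K(P+1)$, every factor of $f^*$ of length $P+1$ occurs within $I$, and $F$ has period $P$. Hence $L<K(P+1)\le2KQ'p^{2r}\cdot p^v$.
\end{proof}

\begin{lemma}\label{lem:dense}
Either $f$ is periodic, or there is exactly one essential prime $p$, and $f$ is of type {\rm(I)} for this prime.
\end{lemma}
\begin{proof}
If no prime is essential, then $f=\prod g_p$ is periodic. The prefix of $f^*$ of length $L$ recurs at some distance $0<h\le KL$. If two primes were essential, Lemma~\ref{lem:div} would give $h\gg L^2$, which is false for large $L$.

Let $p$ be the only essential prime. Then $f(n)\mathbf 1_{p\nmid n}=\chi_p(n)\prod_{\ell\ne p}g_\ell(n)$ is periodic. It remains to study $f(p^e)$.

For large $k$, let $e_k$ be the largest integer with $p^{e_k}\le c\min_b|\omega^k(b)|$. By Lemma~\ref{lem:div}, the occurrences of a given block $\omega^k(b)$ in $z$ are all congruent modulo $p^{e_k}$. In any such occurrence, read off the values of $f$ at the positions divisible by $p^{e_k}$. The resulting word $W_k(b)$ depends only on $k$ and $b$. Since $z=\omega^k(z)$, we obtain
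$$\big(f(p^{e_k}n)\big)_{n\ge1}=W_k(z_1)W_k(z_2)\cdots.$$
By primitivity, the ratios of the lengths $|\omega^k(b)|$ are bounded. So the words $W_k(b)$ have bounded length, and there are only finitely many different maps $W_k$. As $e_k\to\infty$, there are $e<e'$ with $f(p^en)=f(p^{e'}n)$ for all $n$. Taking $n=p^j$ shows that $j\mapsto f(p^j)$ is eventually periodic.
\end{proof}

We now return to the original substitution $\sigma$, which need not be primitive.

\begin{lemma}\label{lem:densegrowth}
If $p$ is essential, then $\theta>1$, and $\theta$ is a rational power of $p$.
\end{lemma}
\begin{proof}
Suppose that $\theta=1$. Then the only cycles in the graph of $\sigma$ are loops, at most one at each vertex. So there is a growing letter $b$ from which no other growing letter can be reached. The word $\sigma^k(b)$ contains just one growing letter, and its length tends to infinity. By Lemma~\ref{lem:runs}, $x$ contains arbitrarily high powers of a fixed nonempty word $v$. Then $f^*$ has arbitrarily long factors repeated at distance $Q|v|$, contrary to Lemma~\ref{lem:div}.

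So $\theta>1$. For fixed $j$ we have $|\sigma^{k+j}(w)|=\lambda_{k+j+1}-\lambda_{k+j}\asymp\lambda_k$. By \eqref{eq:asym}, each word $\sigma^j(w)$ therefore contains a letter $b$ with $|\sigma^k(b)|\asymp\lambda_k$. One such letter occurs infinitely often in $x$. Comparing the letter counts modulo $Q$ of the prefixes before its occurrences, we find a factor $bub$, starting at a positive position, such that each letter occurs in $bu$ a multiple of $Q$ times.

Put $h_k=|\sigma^k(bu)|$. Then $Q\mid h_k$, so $f^*$ has a factor of length $|\sigma^k(b)|\gg h_k$ repeated at distance $h_k$. By Lemma~\ref{lem:div}, $h_k=m_kp^{v_k}$ with bounded integers $m_k$. The ratios $h_{k+1}/h_k$ thus lie in a closed discrete subset of $(0,\infty)$. They converge to $\theta$, so they equal $\theta$ for large $k$. Choosing large $k<k'$ with $m_k=m_{k'}$ shows that $\theta^{k'-k}$ is a power of $p$.
\end{proof}

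\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Since $f$ is not eventually periodic, its support is infinite. If $f$ is sparse, apply Lemma~\ref{lem:exp} when $\theta>1$ and Lemma~\ref{lem:poly} when $\theta=1$. If $f$ is dense, apply Lemmas~\ref{lem:dense} and~\ref{lem:densegrowth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
An eventually periodic multiplicative function is of type (I) for every prime. Necessity therefore follows from Theorem~\ref{thm:growth}.

A function of type (I) is $p$-automatic, as in \cite{KLM}. An automaton reading $n=p^em$, with $p\nmid m$, from its least significant digit finds $f(p^e)$ from the initial zeros and $f(m)$ from the remaining digits. Automatic sequences are morphic \cite[Chapter 6]{AS}.

For type (II) we adapt the usual construction for the values of a polynomial, see \cite{CT}. Let $T$ be a period of $\psi$, let $G(m)=(m+1)^d-m^d-1$, and let $D$ be the forward difference operator. Choose $m_0$ so large that
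$$n_j=D^jG(m_0)-D^{j+1}G(m_0)\ge0\qquad(0\le j<d).$$
Take letters $a$, $b_0,\dots,b_{d-1}$ and $t_i$ for $i\in\Z/T\Z$. Put $w=t_{m_0}b_0^{n_0}\cdots b_{d-1}^{n_{d-1}}$, and define
$$\sigma(a)=aw,\qquad\sigma(t_i)=t_{i+1},\qquad\sigma(b_0)=b_0,\qquad\sigma(b_j)=b_jb_{j-1}\quad(j\ge1).$$
The lengths $\ell_j(k)=|\sigma^k(b_j)|$ satisfy $\ell_j(0)=1$, $D\ell_0=0$ and $D\ell_j=\ell_{j-1}$. So the $j$-th difference of $\sum_in_i\ell_i$ at $0$ is $\sum_{i\ge j}n_i=D^jG(m_0)$, and hence $\sum_in_i\ell_i(k)=G(m_0+k)$.

Thus $\sigma^k(w)$ consists of $t_{m_0+k}$ followed by $G(m_0+k)$ letters $b_j$. The morphism
$$a\mapsto0\,f(1)\cdots f(m_0^d-1),\qquad t_i\mapsto\psi(i),\qquad b_j\mapsto0$$
sends the fixed point of $\sigma$ to $0\,f(1)f(2)\cdots$. Hence $f$ is morphic.
\end{proof}

\section{Numeration systems}

A sequence is morphic exactly when a finite automaton computes it in some abstract numeration system \cite{RM}. Theorem~\ref{thm:char} therefore lists the multiplicative functions that can be computed in any such system, and Theorem~\ref{thm:growth} restricts the systems that can be used. For example, a sequence computed from Zeckendorf expansions is generated by a substitution whose lengths $\lambda_k$ are Fibonacci numbers \cite{Sh}. Its growth rate is the golden ratio, no positive integer power of which is rational.

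\begin{corollary}
A multiplicative function that is computed by a finite automaton from the Zeckendorf expansion of $n$ is eventually periodic. The same holds for a multiplicative function generated by any substitution whose growth rate exceeds $1$ and is not a rational power of a prime.
\end{corollary}

\begin{thebibliography}{KLM22}
\bibitem[AG18]{AG} J.-P. Allouche and L. Goldmakher, \emph{Mock characters and the Kronecker symbol}, J. Number Theory 192 (2018), 356--372.
\bibitem[AS03]{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences}, Cambridge University Press, 2003.
\bibitem[BBC12]{BBC} J. P. Bell, N. Bruin and M. Coons, \emph{Transcendence of generating functions whose coefficients are multiplicative}, Trans. Amer. Math. Soc. 364 (2012), 933--959.
\bibitem[CLR16]{CLR} \'E. Charlier, J. Leroy and M. Rigo, \emph{Asymptotic properties of free monoid morphisms}, Linear Algebra Appl. 500 (2016), 119--148.
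\bibitem[Coo10]{Co} M. Coons, \emph{(Non)automaticity of number theoretic functions}, J. Th\'eor. Nombres Bordeaux 22 (2010), 339--352.
\bibitem[CT02]{CT} O. Carton and W. Thomas, \emph{The monadic theory of morphic infinite words and generalizations}, Inform. and Comput. 176 (2002), 51--65.
\bibitem[DHS99]{DHS} F. Durand, B. Host and C. Skau, \emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999), 953--993.
\bibitem[DT89]{DT} J.-M. Dumont and A. Thomas, \emph{Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions}, Theoret. Comput. Sci. 65 (1989), 153--169.
\bibitem[Dur13]{Du} F. Durand, \emph{Decidability of uniform recurrence of morphic sequences}, Internat. J. Found. Comput. Sci. 24 (2013), 123--146.
\bibitem[FH21]{FH} N. Frantzikinakis and B. Host, \emph{Furstenberg systems of bounded multiplicative functions and applications}, Int. Math. Res. Not. (2021), 6077--6107.
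\bibitem[KK19]{KK1} O. Klurman and P. Kurlberg, \emph{A note on multiplicative automatic sequences}, C. R. Math. Acad. Sci. Paris 357 (2019), 752--755.
\bibitem[KK20]{KK2} O. Klurman and P. Kurlberg, \emph{A note on multiplicative automatic sequences, II}, Bull. Lond. Math. Soc. 52 (2020), 185--188.
\bibitem[KLM22]{KLM} J. Konieczny, M. Lema\'nczyk and C. M\"ullner, \emph{Multiplicative automatic sequences}, Math. Z. 300 (2022), 1297--1318.
\bibitem[Kon20]{Ko} J. Konieczny, \emph{On multiplicative automatic sequences}, Bull. Lond. Math. Soc. 52 (2020), 175--184.
\bibitem[Li20]{Li1} S. Li, \emph{On completely multiplicative automatic sequences}, J. Number Theory 213 (2020), 388--399.
\bibitem[Li24]{Li2} S. Li, \emph{The characteristic sequence of the integers that are the sum of two squares is not morphic}, arXiv:2404.08822.
\bibitem[Pan84]{Pa} J.-J. Pansiot, \emph{Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es}, ICALP 1984, Lecture Notes in Comput. Sci. 172, 380--389.
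\bibitem[RM02]{RM} M. Rigo and A. Maes, \emph{More on generalized automatic sequences}, J. Autom. Lang. Comb. 7 (2002), 351--376.
\bibitem[Sha88]{Sh} J. Shallit, \emph{A generalization of automatic sequences}, Theoret. Comput. Sci. 61 (1988), 1--16.
\bibitem[SP11]{SP} J.-C. Schlage-Puchta, \emph{Completely multiplicative automatic functions}, Integers 11 (2011), A31.
\bibitem[Tit86]{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.
\end{thebibliography}
\end{document}
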